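\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exact asymptotics of the quenching time for electrostatic MEMS\\ near a regular or singular pull-in state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $T(\lam)$ be the quenching time of $u_t=\Delta u+\lam f(x)(1-u)^{-2}$, with zero initial and boundary data, at a voltage $\lam$ above the pull-in voltage $\lam^*$. For every smooth bounded domain of $\R^N$ and every H\"older profile $f$, we prove that $(\lam-\lam^*)^{1/2}T(\lam)$ has a finite limit as $\lam\searrow\lam^*$, and we compute it. When the extremal solution is singular, the limit is either zero or one half of the saddle-node value. Under a spectral condition we obtain the equivalent
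$T(\lam)\sim\kappa\int_0^{\lam^*}\frac{d\mu}{(\lam-\mu)\sigma(\mu)}$,
where $\sigma$ is the principal eigenvalue along the minimal branch, and $\kappa$ is $2$ in the regular case and $1$ in the singular case. It follows that every rate $(\lam-\lam^*)^{-\beta}$ with $0<\beta\le\frac12$ occurs. A counterexample shows that the spectral condition cannot be omitted from this formula.
\end{abstract}

\section{Introduction}

An electrostatic Micro-Electromechanical System (MEMS) contains an elastic membrane that an applied voltage draws towards a fixed plate. Above a critical voltage the membrane has no equilibrium and eventually hits the plate. The time this takes is the switching time of the device. When damping dominates inertia, the scaled deflection $u$ solves (see \cite{GPW,PB})
$$
\begin{cases}
u_t-\Delta u=\lam f(x)g(u)&\text{in }\Omega,\ t>0,\\
u=0&\text{on }\partial\Omega\text{ and at }t=0,
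\end{cases}
\qquad g(u)=\frac1{(1-u)^2}.
\eqno{(P)_\lam}
$$
Here $\Omega\subset\R^N$ is a smooth bounded domain, $\lam>0$ measures the voltage, and the permittivity profile $f$ is always assumed to satisfy
\begin{equation}\label{f}
f\in C^\alpha(\bar\Omega)\ \text{ for some }\alpha\in(0,1],\qquad 0\le f\le1,\qquad f\not\equiv0.
\end{equation}
The classical solution $u=u_\lam$ increases with $t$. Its maximal existence time $T(\lam)$ is called the \emph{quenching time}. If it is finite, then $\max u\to1$ as $t\to T(\lam)$.

The equilibria at voltage $\mu$ are the solutions of
$$
-\Delta w=\mu f(x)g(w),\quad 0\le w<1\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega.
\eqno{(S)_\mu}
$$

\noindent{\bf Theorem A (\cite{GG1}).} {\em There is a pull-in voltage $\lam^*\in(0,\infty)$ such that $(S)_\mu$ has no solution for $\mu>\lam^*$, and has a minimal classical solution $w_\mu$ for $0\le\mu<\lam^*$. The map $\mu\mapsto w_\mu$ is increasing, and the first Dirichlet eigenvalue $\sigma(\mu)$ of
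$$L_\mu=-\Delta-V_\mu,\qquad V_\mu=\mu fg'(w_\mu),$$
is positive. If $N\le7$, the extremal solution $w^*=\lim_{\mu\nearrow\lam^*}w_\mu$ satisfies $\sup w^*<1$.}

\medskip
We call $w^*$ \emph{regular} if $\sup w^*<1$ and \emph{singular} otherwise. For instance, $w^*=1-|x|^{2/3}$ when $f\equiv1$ on the unit ball and $N\ge8$ \cite{GG1}. Throughout, we write $\eps=\lam-\lam^*$ and
$$
\sigma^*=\lim_{\mu\nearrow\lam^*}\sigma(\mu),\qquad V^*=\lam^*fg'(w^*),\qquad Q^*(\psi)=\int_\Omega\big(|\nabla\psi|^2-V^*\psi^2\big).
$$

\noindent{\bf Definition 1.1.} {\em We say that $w^*$ is a fold if there is $\phi^*\in H^1_0(\Omega)$ with $\phi^*\ge0$, $\|\phi^*\|_{L^2}=1$ and $Q^*(\phi^*)=0$, for which the second of the integrals
\begin{equation}\label{AB}
A=\int_\Omega\frac{f\phi^*}{(1-w^*)^2},\qquad B=3\lam^*\int_\Omega\frac{f\,(\phi^*)^3}{(1-w^*)^4}
\end{equation}
is finite.}

\medskip
We shall see that $\phi^*$ is then unique and that $0<A,B<\infty$. If $w^*$ is regular, the implicit function theorem forces $\sigma^*=0$, so $w^*$ is a fold. A singular $w^*$ may or may not be one.

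Our starting point is the following result of Ghoussoub and Guo.

\medskip
\noindent{\bf Theorem B (Theorems 2.1--2.3 in \cite{GG}).} {\em The time $T(\lam)$ is finite for all $\lam>\lam^*$. If $w^*$ is regular, then $T(\lam)\ge c\,\eps^{-1/2}$ for small $\eps$. If moreover $\int_\Omega\phi^*/f<\infty$, then $T(\lam)\le C\eps^{-1/2}$.}

\medskip
These bounds build on Lacey's work on thermal runaway \cite{Lacey}. Their constants do not match, and the upper bound excludes profiles that vanish on an open set. The singular case is left as a question in \cite{GG}. In the regular case the expected answer is the passage time through a saddle-node, which is familiar from ignition theory \cite{BFG} and from ordinary differential equations; see \cite{Kuehn}, where degenerate scalar models are also treated. For blow-up problems with a singular extremal solution, the radial case was studied in \cite{DGLV} at $\lam=\lam^*$, and in \cite{KLNT}, by comparison and formal asymptotics, for $\lam>\lam^*$.

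Our first two results require nothing beyond (\ref{f}).

\begin{itemize}
\item (Theorem \ref{thm:univ}) There is a constant $C_\Omega$, independent of $f$, such that
\begin{equation}\label{univ}
T(\lam)\le\Big(\frac{C_\Omega\,\lam}{\lam-\lam^*}\Big)^{1/2}\qquad\text{for all }\lam>\lam^*.
\end{equation}
\item (Theorem \ref{thm:limit}) We have
\begin{equation}\label{limit}
\lim_{\lam\searrow\lam^*}(\lam-\lam^*)^{1/2}\,T(\lam)=
\begin{cases}
\pi/\sqrt{AB}&\text{if $w^*$ is regular},\\
\pi/(2\sqrt{AB})&\text{if $w^*$ is a singular fold},\\
0&\text{if $w^*$ is not a fold}.
\end{cases}
\end{equation}
\end{itemize}

The factor $\frac12$ has a simple meaning. A solution spends equal times approaching a regular fold and leaving it, whereas it cannot pass a singular $w^*$ without quenching.

To find the true rate in the last case of (\ref{limit}), we introduce
\begin{equation}\label{I}
I(\lam)=\int_0^{\lam^*}\frac{d\mu}{(\lam-\mu)\,\sigma(\mu)},
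\end{equation}
which depends only on the steady states, and the two spectral conditions
\begin{trivlist}
\item (C1)\, the set $\{\psi\in H^1_0(\Omega):Q^*(\psi)+\|\psi\|_{L^2}^2\le1\}$ is relatively compact in $L^2(\Omega)$;
\item (C2)\, $\sigma^*=0$, and the second eigenvalue of $L_\mu$ does not tend to $0$ as $\mu\nearrow\lam^*$.
\end{trivlist}
Condition (C1) expresses that the linearization at $w^*$ has discrete spectrum. It holds if $w^*$ is regular. By Hardy's inequality, it also holds if $V^*\le C+c\sum_i|x-x_i|^{-2}$ for finitely many distinct points $x_i$ and some $c<(N-2)^2/4$.

\begin{itemize}
\item (Theorem \ref{thm:equiv}) If (C1) or (C2) holds, then
\begin{equation}\label{equiv}
\lim_{\lam\searrow\lam^*}\frac{T(\lam)}{I(\lam)}=
\begin{cases}2&\text{if $w^*$ is regular},\\ 1&\text{if $w^*$ is singular}.\end{cases}
\end{equation}
\item (Theorem \ref{thm:rates}) For each $\beta\in(0,\frac12]$ there is a profile on the unit ball of $\R^9$ for which $w^*$ is singular and $T(\lam)\sim C\eps^{-\beta}$. Among smooth positive profiles, there is one with $T(\lam)\sim C\eps^{-1/6}$ when $N=8$, and one with a singular fold when $N=9$.
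\item (Theorem \ref{thm:counter}) Without a spectral condition, (\ref{equiv}) fails even up to constants. In high dimensions there is a Lipschitz profile with $\liminf_{\lam\searrow\lam^*}T(\lam)/I(\lam)=0$.
\end{itemize}

The profile in the last statement vanishes at the singular point. We do not know whether (\ref{equiv}) holds for every strictly positive profile when $N\ge8$.

The main tool for (\ref{univ}) and (\ref{limit}) is a weighted time average of $u$, which turns out to be a stationary supersolution at a slightly smaller voltage. It needs no information on the singular set. Section 2 deals with the minimal branch, section 3 with the quenching time, and section 4 with the examples.

\section{Steady states near the pull-in voltage}

We denote by $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ the norm and inner product of $L^2(\Omega)$, and by $d$ the distance to $\partial\Omega$. Let $e^{s\Delta}$ be the Dirichlet heat semigroup, with kernel $p_s$, and set
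$$G_h=\int_0^he^{s\Delta}\,ds,\qquad G=G_\infty=(-\Delta)^{-1}.$$
We use the standard bounds \cite{DS}
\begin{equation}\label{heat}
c_h\,d(x)d(y)\le p_h(x,y)\le C_h\,d(x)d(y),\qquad p_s(x,y)\le Ce^{-cs}d(x)d(y)\quad(s\ge1),
\end{equation}
where $c_h,C_h>0$ are locally uniform in $h>0$. In particular $G(x,y)\ge c\,d(x)d(y)$ and $G_hf\ge c_hd$.

Let $Q_\mu$ be the quadratic form of $L_\mu$, and let $\phi_\mu>0$ be its first eigenfunction with $\|\phi_\mu\|=1$. We write $\eta=\lam^*-\mu$. Since $\sigma>0$, the branch is smooth in $\mu$, and $\dot w_\mu=\partial_\mu w_\mu>0$ solves $L_\mu\dot w_\mu=fg(w_\mu)$.

We begin with two consequences of stability. The first is an estimate of Crandall--Rabinowitz type, as in \cite{GG1}.

\begin{lem}\label{lem:basic}
We have $w^*<1$ a.e., the functions $fg(w^*)$ and $V^*$ belong to $L^2$, and $w_\mu\to w^*$ in $H^2\cap H^1_0$. For $\psi\in H^1_0$ we have $Q_\mu(\psi)\searrow Q^*(\psi)\ge0$. Moreover $w^*\le Cd$.
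\end{lem}

\begin{proof}
Let $z=1-w_\mu$, with $\mu\ge\lam^*/2$. Using $Q_\mu(z^{-2}-1)\ge0$ and testing $(S)_\mu$ with $z^{-5}-1$, we get
$$
2\mu\int fz^{-3}(z^{-2}-1)^2\le\int|\nabla z^{-2}|^2=\frac{4\mu}5\int fz^{-2}(z^{-5}-1).
$$
Hence $\int fz^{-7}\le C$ and $z^{-2}$ is bounded in $H^1$. By monotone convergence, this gives all the assertions but the last.

For the last one we may assume $N\ge8$. If $r\le d(x)/2$, testing $Q_\mu\ge0$ with a cutoff gives $\int_{B(x,r)}fz^{-3}\le Cr^{N-2}$. By H\"older's inequality,
$$\int_{B(x,r)}fz^{-2}\le Cr^{N-4/3}.$$
In the formula $w_\mu(x)=\mu\int G(x,y)fz^{-2}dy$, the ball $B(x,d(x)/2)$ therefore contributes at most $Cd(x)^{2/3}$. Cover the rest of $\Omega$, with bounded overlap, by balls $B(y,d(y)/10)$ centered in it. Harnack's inequality for $G(x,\cdot)$ on these balls bounds the remaining contribution by $CG[d^{-4/3}](x)$. This is at most $Cd(x)^{2/3}$, because the first eigenfunction $\phi_0$ of $-\Delta$ satisfies $-\Delta(\phi_0^{2/3})\ge cd^{-4/3}$. Thus $w^*\le\frac12$ near $\partial\Omega$, and boundary regularity gives $w^*\le Cd$.
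\end{proof}

\begin{lem}\label{lem:sigma}
The function $\sigma$ is decreasing and concave, and
\begin{equation}\label{ss}
-\sigma\sigma'\ \ge\ \mu\int fg''(w_\mu)\,(\sigma\dot w_\mu)\,\phi_\mu^2\ \ge\ \frac3{2\mu}\big(\|\nabla\phi_\mu\|^2-\sigma\big)^2 .
\end{equation}
In particular $\sigma(\mu)\ge c\sqrt\eta$, and $I(\lam)$ is finite.
\end{lem}

\begin{proof}
Since $L_\mu\ddot w_\mu=2fg'(w_\mu)\dot w_\mu+\mu fg''(w_\mu)\dot w_\mu^2\ge0$, both $w_\mu$ and $V_\mu$ are convex and increasing in $\mu$. So $\sigma$ is an infimum of concave decreasing functions. The first inequality in (\ref{ss}) follows from $-\sigma'=\int(\partial_\mu V_\mu)\phi_\mu^2$.

Picone's inequality for the positive function $\dot w_\mu$ gives $\sigma=Q_\mu(\phi_\mu)\ge\int fg(w_\mu)\phi_\mu^2/\dot w_\mu$. As $gg''=\frac32(g')^2$, the Cauchy--Schwarz inequality yields
$$
\frac32\Big(\int fg'(w_\mu)\phi_\mu^2\Big)^2\le\sigma\int fg''(w_\mu)\dot w_\mu\phi_\mu^2 .
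$$
This is the second inequality, since $\int V_\mu\phi_\mu^2=\|\nabla\phi_\mu\|^2-\sigma$. For $\mu\ge\lam^*/2$ the last quantity is at least $\sigma(0)-\sigma(\lam^*/2)>0$. Hence $-(\sigma^2)'\ge c$ there.
\end{proof}

Note also that, directly from (\ref{I}),
\begin{equation}\label{Ilog}
I(\lam)/|\log\eps|\to1/\sigma^*\in(0,\infty]\qquad\text{as }\eps\to0.
\end{equation}

The next lemma replaces the Fredholm theory that is available at a regular fold. Its proof uses the ground state transform, in the manner of criticality theory \cite{PT}.

\begin{lem}\label{lem:ground}
Suppose that $\sigma^*=0$, that $\mu_n\to\lam^*$, and that $\phi_{\mu_n}\to\phi^*$ in $L^2$. Then $\phi^*\ge cd$, and the following hold.
\begin{enumerate}
\item If $y_n\in H_0^1$ is bounded in $L^2$ and $Q_{\mu_n}(y_n)\to0$, then every weak $L^2$ limit point of $y_n$ is a multiple of $\phi^*$.
\item If $h_n\to h$ in $L^2$, then $\sigma(\mu_n)L_{\mu_n}^{-1}h_n\to\ip h{\phi^*}\phi^*$ in $L^2$.
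\item The family $\phi_\mu$ has no other strong $L^2$ limit point as $\mu\nearrow\lam^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\phi_n=\phi_{\mu_n}$ and $\sigma_n=\sigma(\mu_n)$. As $\phi_n$ is superharmonic, (\ref{heat}) gives $\phi_n\ge e^\Delta\phi_n\ge cd$, uniformly in $n$.

1. We have $\int\phi_n^2|\nabla(y_n/\phi_n)|^2\le Q_{\mu_n}(y_n)\to0$, and $y_n/\phi_n$ is bounded in $L^2_{\rm loc}$. By Poincar\'e's inequality, any subsequence of $y_n/\phi_n$ has a further subsequence that converges a.e.\ to a constant. The claim follows.

2. The function $y_n=\sigma_nL_{\mu_n}^{-1}h_n$ satisfies
$$\|y_n\|\le\|h_n\|,\qquad Q_{\mu_n}(y_n)=\sigma_n\ip{h_n}{y_n},\qquad\ip{y_n}{\phi_n}=\ip{h_n}{\phi_n}.$$
By part 1 it converges weakly to $\ip h{\phi^*}\phi^*$. The convergence is strong because $\|y_n\|^2\le Q_{\mu_n}(y_n)/\sigma_n\to\ip h{\phi^*}^2$.

3. Suppose that $\phi_{\nu_n}$ converges and $\nu_n\to\lam^*$. Passing to a subsequence of $\mu_n$, we may assume $\mu_n\ge\nu_n$. Then $Q_{\mu_n}(\phi_{\nu_n})\le\sigma(\nu_n)\to0$, and part 1 applies.
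\end{proof}

We shall often work under the assumption
\begin{equation}\label{GS}
\sigma^*=0,\quad\text{and}\quad\phi_\mu\to\phi^*\ \text{ in $L^2$ as }\mu\nearrow\lam^*.
\end{equation}
With $A=\ip{fg(w^*)}{\phi^*}>0$ as in (\ref{AB}), part 2 of the lemma then gives
\begin{equation}\label{tangent}
\sigma(\mu)\dot w_\mu\to A\phi^*\quad\text{in }L^2.
\end{equation}

\begin{lem}\label{lem:fold}
If $w^*$ is not a fold, then $\sigma(\mu)^2/\eta\to\infty$ as $\mu\nearrow\lam^*$. If $w^*$ is a fold, then $(\ref{GS})$ holds with the function $\phi^*$ of Definition 1.1, and $\sigma(\mu)^2/\eta\to4AB$. In that case
\begin{equation}\label{Ifold}
I(\lam)\sim\frac{\pi}{2\sqrt{AB\eps}} .
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\sigma^2\le C\eta$ along a sequence $\mu_n\to\lam^*$. Then $\sigma^*=0$, and concavity gives $-\sigma\sigma'\le\sigma^2/\eta\le C$ at $\mu_n$. By (\ref{ss}), $\phi_{\mu_n}$ is bounded in $H^1_0$. A subsequence converges weakly in $H_0^1$ and strongly in $L^2$ to some $\phi^*$. The form $Q^*$ is nonnegative and continuous on $H^1_0$, hence weakly lower semicontinuous, so $Q^*(\phi^*)=0$. By Lemma \ref{lem:ground}, (\ref{tangent}) holds along the subsequence. Fatou's lemma in the middle term of (\ref{ss}) gives $2AB\le C$. Thus $w^*$ is a fold, which proves the first assertion.

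Now let $w^*$ be a fold. Put $v=w^*-w_\mu$ and
$$\mathcal N=g(w_\mu)-g(w^*)+g'(w^*)v=\int_{w_\mu}^{w^*}\big(g'(w^*)-g'(s)\big)ds .$$
Then $-\Delta v-V^*v=\eta fg(w_\mu)-\lam^*f\mathcal N$. Since $\phi^*$ minimizes $Q^*$, testing with $\phi^*$ gives $\lam^*\int f\mathcal N\phi^*\le A\eta$. Since $g''$ is increasing, $(g'(w^*)-g'(w_\mu))^2\le2g''(w^*)\mathcal N$. Therefore
\begin{align*}
\sigma(\mu)\le Q_\mu(\phi^*)&=\int(V^*-V_\mu)(\phi^*)^2\\
&\le\Big(\lam^*\!\int f\mathcal N\phi^*\Big)^{1/2}\Big(2\lam^*\!\int fg''(w^*)(\phi^*)^3\Big)^{1/2}+C\eta
\ \le\ 2\sqrt{AB\eta}+C\eta .
\end{align*}
By the first paragraph, $\phi_\mu$ is relatively compact in $L^2$. Part 1 of Lemma \ref{lem:ground}, with $y_n=\phi^*$, shows that each limit point equals $\phi^*$. So (\ref{GS}) holds. Finally (\ref{ss}), (\ref{tangent}) and Fatou's lemma give $\liminf\,(-\sigma^2)'\ge4AB$. Hence $\sigma^2\sim4AB\eta$, and (\ref{Ifold}) follows.
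\end{proof}

\section{Quenching time above the pull-in voltage}

We shall repeatedly use the following form of monotone iteration. If $W\ge0$, $\sup W<1$ and $\mu>0$, then
\begin{equation}\label{iter}
W\ge\mu G[fg(W)]\quad\Longrightarrow\quad\mu\le\lam^*\ \text{ and }\ w_\mu\le W,
\end{equation}
where $w_{\lam^*}=w^*$. Since $G=\sum_{j\ge0}e^{jh\Delta}G_h$, the hypothesis of (\ref{iter}) holds whenever $W\ge e^{h\Delta}W+\mu G_h[fg(W)]$ for some $h>0$.

\begin{thm}\label{thm:univ}
There is a constant $C_\Omega$, depending only on $\Omega$, with the following property. If $0<\tau<T(\lam)$ and $0<\mu\le\lam(1-C_\Omega\tau^{-2})$, then $\mu\le\lam^*$ and $u_\lam(\tau)\ge w_\mu$. In particular, $(\ref{univ})$ holds.
\end{thm}

\begin{proof}
Let $k(t)=\frac2\tau\sin^2(\pi t/\tau)$ on $[0,\tau]$ and $k=0$ elsewhere. Then $\int k=1$ and $\int|(\sqrt k)'|^2=\pi^2/\tau^2$. For $a,b\ge0$, the arithmetic-geometric mean inequality $a+3a^{1/3}b^{2/3}\ge4\sqrt{ab}$ can be written as
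$$a^{1/3}b^{2/3}\ge\tfrac13a+\tfrac23b-\tfrac23(\sqrt a-\sqrt b)^2.$$
Hence $\int k(t+s)^{1/3}k(t)^{2/3}dt\ge1-\frac23\pi^2s^2/\tau^2$. For any continuous $y:[0,\tau]\to[0,1)$, H\"older's inequality gives
$$
\Big(\int k(t+s)^{1/3}k(t)^{2/3}dt\Big)^3\le\int_0^\tau k(t+s)g(y(t))\,dt\ \Big(\int_0^\tau k(t)(1-y(t))\,dt\Big)^2 .
$$
We conclude that
\begin{equation}\label{shift}
\int_0^\tau k(t+s)g(y(t))\,dt\ \ge\ \Big(1-\frac{2\pi^2s^2}{\tau^2}\Big)\,g\Big(\int_0^\tau ky\Big)\qquad\text{for all }s\ge0.
\end{equation}

Set $\bar u=\int_0^\tau k(t)u(t)\,dt\le u(\tau)$. By Duhamel's formula and (\ref{shift}),
$$
\bar u=\lam\int_0^\infty e^{s\Delta}\Big[f\int_0^\tau k(t+s)g(u(t))\,dt\Big]ds\ \ge\ \lam\int_0^\infty\Big(1-\frac{2\pi^2s^2}{\tau^2}\Big)e^{s\Delta}[fg(\bar u)]\,ds .
$$
Splitting the integral at $s=1$ and using (\ref{heat}), we find $2\pi^2\int_0^\infty s^2p_s(x,y)\,ds\le C_\Omega G(x,y)$. Thus $\bar u\ge\mu G[fg(\bar u)]$, and (\ref{iter}) applies.
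\end{proof}

A short-time version of this argument shows that $u$ quenches soon after it comes close, in mean, to a singular $w^*$.

\begin{lem}\label{lem:end}
Let $w^*$ be singular. Suppose that, along a sequence $\eps\to0$, there are times $t_0<T(\lam)$ with $\|(w^*-u(t_0))_+\|=o(\eps^{1/2})$. Then $T(\lam)\le t_0+o(\eps^{-1/2})$ along that sequence.
\end{lem}

\begin{proof}
Fix $\theta>0$, and set $\tau=\theta\eps^{-1/2}$ and $h=\theta/(\pi\sqrt{8\lam^*})$. For $\lam\le2\lam^*$ we then have $\lam(1-2\pi^2h^2/\tau^2)\ge\lam^*+\eps/2$. We assume that $T(\lam)>t_0+2(h+\tau)$ and derive a contradiction for small $\eps$.

Let $t_1=t_0+h+\tau$. For $i=0,1$ define
$$\bar u_i=\int_0^\tau k(t)u(t_i+h+t)\,dt,\qquad\underline u_i=\int_0^\tau k(t)u(t_i+t)\,dt .$$
Duhamel's formula over intervals of length $h$ and (\ref{shift}) give
\begin{equation}\label{window}
\bar u_i\ge e^{h\Delta}\underline u_i+(\lam^*+\eps/2)\,G_h[fg(\bar u_i)] .
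\end{equation}

We use the first window to show that $u$ moves. Let $D=\int(u(t_1)-u(t_0))\,d$. We have $0\le\bar u_0-\underline u_0\le\frac{2h}\tau(u(t_1)-u(t_0))$, so $e^{h\Delta}(\bar u_0-\underline u_0)\le C_hD\tau^{-1}d$. If this bound were at most $\frac\eps4G_hf$, then (\ref{window}) would give
$$\bar u_0\ge e^{h\Delta}\bar u_0+(\lam^*+\eps/4)G_h[fg(\bar u_0)],$$
contrary to (\ref{iter}). Since $G_hf\ge c_hd$, it follows that $D\ge c_h\eps\tau=c_h\theta\eps^{1/2}$. By (\ref{heat}), for small $\eps$,
$$
e^{h\Delta}\big(u(t_1)-w^*\big)\ge\big(c_hD-C_h\|(w^*-u(t_0))_+\|\big)\,d\ge0 .
$$

In the second window, (\ref{window}) now yields $\bar u_1\ge e^{h\Delta}w^*+\lam^*G_h[fg(\bar u_1)]$. Also $w^*=e^{h\Delta}w^*+\lam^*G_h[fg(w^*)]$. Hence $W=\min\{\bar u_1,w^*\}$ satisfies $W\ge e^{h\Delta}W+\lam^*G_h[fg(W)]$ and $\sup W<1$. By (\ref{iter}), $w^*\le W$. This is impossible because $w^*$ is singular.
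\end{proof}

\subsection{Motion along the minimal branch}

The next two lemmas show that $u$ follows $w_{\mu(t)}$, where $\mu'\approx(\lam-\mu)\sigma(\mu)$. The time that this equation needs to go from $0$ to $\lam^*$ is $I(\lam)$.

\begin{lem}\label{lem:lower}
If $\sigma^*>0$, or if $(\ref{GS})$ holds, then $T(\lam)\ge(1-o(1))I(\lam)$ as $\eps\to0$.
\end{lem}

\begin{proof}
Fix $\theta>0$. We claim that there are $\nu<\lam^*$ and $X\in\bigcap_{p<\infty}W^{2,p}(\Omega)$, vanishing on $\partial\Omega$, such that for all $\mu$ close to $\lam^*$
\begin{equation}\label{X}
X\ge\frac{w^*}{\lam^*},\qquad E:=L_\nu X+V_\nu\frac{w^*}{\lam^*}\le(1+2\theta)\,\sigma(\mu)\max\{X,\dot w_\mu\}.
\end{equation}
Assuming this, consider
$$
U=\frac\lam\mu w_\mu-(\lam-\mu)X=w_\mu-(\lam-\mu)\Big(X-\frac{w_\mu}\mu\Big).
$$
The function $w_\mu/\mu=G[fg(w_\mu)]$ increases with $\mu$, so it is at most $X$. Therefore
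$$U\le w_\mu,\qquad\partial_\mu U=\lam\,\partial_\mu(w_\mu/\mu)+X\ge\max\{X,\dot w_\mu\}.$$
Next, $w_\mu-w_\nu\ge(\mu-\nu)Gf$ and $X\le Cd$. So there is $\mu_0<\lam^*$ such that (\ref{X}) holds and $U\ge w_\nu$ for all $\mu\in[\mu_0,\lam^*)$ and all small $\eps$. For these values, $\lam f(g(w_\mu)-g(U))\ge V_\nu(w_\mu-U)$, whence
$$
-\Delta U-\lam fg(U)=\lam f\big(g(w_\mu)-g(U)\big)+(\lam-\mu)\Delta X\ge-(\lam-\mu)E .
$$
Let $\mu'=(1+2\theta)(\lam-\mu)\sigma(\mu)$ with $\mu(0)=\mu_0$. By (\ref{X}), $U$ is a supersolution of $(P)_\lam$ as long as $\mu(t)<\lam^*$. Hence $T(\lam)\ge(1+2\theta)^{-1}I(\lam)-C_\theta$, and the lemma follows from (\ref{Ilog}).

It remains to prove the claim. If $\sigma^*>0$, choose $\nu$ with $\sigma(\nu)\le(1+\theta)\sigma^*$. Since $w^*\le Cd$, a large multiple of $\phi_\nu$ satisfies (\ref{X}).

Assume now (\ref{GS}). Choose $h>0$ so that $(1+\theta)\ip{e^{h\Delta}\phi^*}{\phi^*}>1$, and prescribe $E=(1+\theta)Ae^{h\Delta}\phi^*$. As $\dot w_\mu$ is superharmonic, (\ref{tangent}) and (\ref{heat}) give
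$$\sigma\dot w_\mu\ge e^{h\Delta}(\sigma\dot w_\mu)\ge(1-o(1))Ae^{h\Delta}\phi^*$$
uniformly in $\Omega$. So the second inequality in (\ref{X}) holds. The corresponding function $X$ is
$$
X_\nu=L_\nu^{-1}\Big(E-V_\nu\frac{w^*}{\lam^*}\Big)=\frac{w^*}{\lam^*}+L_\nu^{-1}\big(E-fg(w^*)\big).
$$
By Lemma \ref{lem:ground}, $\sigma(\nu)X_\nu\to b\phi^*$ in $L^2$ as $\nu\to\lam^*$, where $b=\ip E{\phi^*}-A>0$. By Lemma \ref{lem:basic}, $V_\nu$ is uniformly bounded on a collar $\{d<2\rho\}$. Elliptic estimates then give convergence in $C^1(\{d\le\rho\})$. Thus $X_\nu\ge cd/\sigma(\nu)$ on $\{d\le\rho\}$ for $\nu$ near $\lam^*$. Fix $\nu$ so that $X_\nu\ge w^*/\lam^*$ on $\{d\le\rho\}$ and $X_\nu\ge1/\lam^*$ on $\{d=\rho\}$. Since
$$L_\nu(X_\nu-1/\lam^*)=E+V_\nu(1-w^*)/\lam^*\ge0,$$
the maximum principle gives $X_\nu\ge1/\lam^*\ge w^*/\lam^*$ on $\{d>\rho\}$. This proves the claim.
\end{proof}

\begin{lem}\label{lem:track}
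Assume $(\ref{GS})$, fix $\theta\in(0,1)$, and let $t_0=I(\lam)/(1-\theta)$. As $\eps\to0$ through values for which $t_0<T(\lam)$, we have
$$\|(w^*-u(t_0))_+\|=o\big(\eps I(\lam)\big).$$
\end{lem}

\begin{proof}
By (\ref{tangent}), $r_\mu=\sigma\dot w_\mu-fg(w_\mu)$ converges in $L^2$ to a function orthogonal to $\phi^*$. Given $\delta>0$, there are therefore $C_\delta$ and $\mu_0<\lam^*$ such that
\begin{equation}\label{r}
\ip{r_\mu}\psi\le\delta\|\psi\|+C_\delta Q_\mu(\psi)^{1/2}\qquad\text{for }\psi\in H^1_0,\ \mu_0\le\mu<\lam^*.
\end{equation}
Indeed, otherwise there would be $\mu_n\to\lam^*$ and unit vectors $\psi_n$ with $Q_{\mu_n}(\psi_n)\to0$ and $\ip{r_{\mu_n}}{\psi_n}>\delta$, contrary to part 1 of Lemma \ref{lem:ground}.

The function $(s,z)\mapsto s^3/z^2$ is convex for $s,z>0$. Its tangent plane at $(\mu^{1/3},1-w_\mu)$ gives
$$
\lam g(u)\ge\mu g(w_\mu)+\mu g'(w_\mu)(u-w_\mu)+\ell g(w_\mu),\qquad\ell=3\mu^{2/3}(\lam^{1/3}-\mu^{1/3}).
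$$
Increasing $\mu_0$ and taking $\eps$ small, we have $(1-\theta)(\lam-\mu)\le\ell\le\lam-\mu$. Let $\mu'=(1-\theta)(\lam-\mu)\sigma(\mu)$ with $\mu(0)=\mu_0$. This function reaches $\lam^*$ at some time $t_*\le t_0$. For $t<t_*$, the difference $v=w_{\mu(t)}-u$ satisfies
$$v_t+L_\mu v\le\mu'\dot w_\mu-\ell fg(w_\mu)\le\ell r_\mu.$$
Test with $v_+$, and use (\ref{r}) and Young's inequality:
$$
\frac12\frac d{dt}\|v_+\|^2\le-(1-\theta)\sigma(\mu)\|v_+\|^2+\delta(\lam-\mu)\|v_+\|+C(\lam-\mu)^2 .
$$
Here and below $C$ depends on $\delta$ and $\theta$, but not on $\eps$. For $y=\|v_+\|/(\lam-\mu)$ this reads $\frac12(y^2)'\le\delta y+C$. Since $y(0)\le C$, we obtain $y(t)\le C+2\delta t$. Letting $t\to t_*$ and recalling that $u$ increases in time, we get
$$\|(w^*-u(t_0))_+\|\le\eps(C+2\delta t_0).$$
As $I(\lam)\to\infty$ and $\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Exact asymptotics of quenching time}

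\begin{thm}\label{thm:limit}
For every smooth bounded domain $\Omega\subset\R^N$ and every $f$ satisfying $(\ref{f})$, the limit $(\ref{limit})$ holds.
\end{thm}

\begin{proof}
\emph{Case 1: $w^*$ is not a fold.} Then $w^*$ is singular. Since $\|\dot w_\mu\|\le\|fg(w^*)\|/\sigma(\mu)$, Lemma \ref{lem:fold} gives $\|w^*-w_\mu\|=o(\eta^{1/2})$. Fix $\theta>0$ and put $t_0=\theta\eps^{-1/2}$. If $t_0<T(\lam)$, Theorem \ref{thm:univ} gives $u(t_0)\ge w_\mu$ with $\eta=\lam^*C_\Omega\theta^{-2}\eps$. So Lemma \ref{lem:end} applies, and $\limsup\eps^{1/2}T(\lam)\le\theta$.

\smallskip
\emph{Case 2: $w^*$ is a singular fold.} By Lemma \ref{lem:fold}, (\ref{GS}) and (\ref{Ifold}) hold. Lemma \ref{lem:lower} gives the lower bound. Since $\eps I(\lam)=O(\eps^{1/2})$, Lemmas \ref{lem:track} and \ref{lem:end} give $T(\lam)\le I(\lam)/(1-\theta)+o(\eps^{-1/2})$ for every $\theta\in(0,1)$.

\smallskip
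\emph{Case 3: $w^*$ is regular.} We turn the usual saddle-node expansion into barriers. By the Fredholm alternative there are $\psi_1,\psi_2\in C^2(\bar\Omega)$, vanishing on $\partial\Omega$, with
$$
(-\Delta-V^*)\psi_1=fg(w^*)-A\phi^*,\qquad(-\Delta-V^*)\psi_2=\tfrac12\lam^*fg''(w^*)(\phi^*)^2-B\phi^* .
$$
Note that $|\psi_i|\le C\phi^*$. For $U=w^*+a(t)\phi^*+\eps\psi_1+a(t)^2\psi_2$ with $a$ and $\eps$ small, Taylor's formula gives
$$
U_t-\Delta U-\lam fg(U)=\Big[\big(1+O(|a|)\big)a'-A\eps-Ba^2+O\big((|a|+\eps)(a^2+\eps)\big)\Big]\phi^* .
$$
Fix $\theta\in(0,1)$, then a small $a_0>0$, and let $a'=(1\pm\theta)(A\eps+Ba^2)$ with $a(0)=-a_0$. For small $\eps$, and while $|a|\le a_0$, the function $U$ is a supersolution for the sign $+$ and a subsolution for the sign $-$. The value $a_0$ is reached at time
$$\frac{\pi+o(1)}{(1\pm\theta)\sqrt{AB\eps}} .$$
Since $w^*\ge cd$, we have $U(0)\ge0$, and the supersolution gives the lower bound.

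For the upper bound, note that $w_\mu\to w^*$ in $C^1(\bar\Omega)$. By Theorem \ref{thm:univ} there is $t_0$, independent of $\eps$, with $u(t_0)\ge w^*-\frac12a_0\phi^*\ge U(0)$. We start the subsolution at $t_0$. Once $a$ has reached $a_0$, we have $u\ge w^*+\frac12a_0\phi^*$ for as long as $u$ exists. Since $g''\ge6$, from then on
$$\frac d{dt}\ip{u-w^*}{\phi^*}\ge3\lam^*\int f(u-w^*)^2\phi^*\ge ca_0^2 .$$
As $u<1$, this last stage lasts at most $Ca_0^{-2}$. We conclude by letting $\eps\to0$ and then $\theta\to0$.
\end{proof}

When $T(\lam)$ is much smaller than $\eps^{-1/2}$, Lemma \ref{lem:end} is too crude. We use instead the following bound from the proof of Theorem 2.1 in \cite{GG}, which rests on an idea of \cite{BCMR}. If $\lam<\tilde\lam$, then
\begin{equation}\label{gap}
u_\lam(t)\le1-(1-\lam/\tilde\lam)^{1/3}\qquad\text{for }t<T(\tilde\lam).
\end{equation}
The reason is that $1-\big[1-\lam/\tilde\lam+(\lam/\tilde\lam)(1-u_{\tilde\lam})^3\big]^{1/3}$ is a supersolution of $(P)_\lam$.

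\begin{thm}\label{thm:equiv}
If {\rm(C1)} or {\rm(C2)} holds, then $T(\lam)\sim2I(\lam)$ when $w^*$ is regular, and $T(\lam)\sim I(\lam)$ when $w^*$ is singular.
\end{thm}

\begin{proof}
The regular case follows from Theorem \ref{thm:limit} and (\ref{Ifold}). Let $w^*$ be singular.

\smallskip
\emph{Step 1: consequences of the spectral conditions.} For $\gamma>0$, consider the following property: there is $\delta>0$ such that
\begin{equation}\label{small}
Q^*(\psi)\ge\gamma\|\psi\|^2\qquad\text{for all }\psi\in H^1_0\text{ with }|\{\psi\ne0\}|\le\delta.
\end{equation}
Under (C1) it holds for every $\gamma$, because unit vectors whose supports have measure tending to zero have no limit point in $L^2$. If in addition $\sigma^*=0$, then (\ref{GS}) follows from $Q^*(\phi_\mu)\le\sigma(\mu)$ and part 3 of Lemma \ref{lem:ground}.

Under (C2), since the eigenvalues decrease with $\mu$, there is $\gamma>0$ with
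$$Q_\mu(\psi)\ge2\gamma\big(\|\psi\|^2-\ip\psi{\phi_\mu}^2\big)\qquad\text{for all }\mu<\lam^*.$$
Taking $\psi=\phi_\nu$ with $\nu<\mu$ shows that $\phi_\mu$ is Cauchy in $L^2$, so (\ref{GS}) holds. Letting $\mu\to\lam^*$ then gives (\ref{small}) for this $\gamma$.

In either case, Lemma \ref{lem:lower} gives the lower bound. For the upper bound, fix $\theta\in(0,\frac12)$, let $\tilde\lam=\lam+\theta\eps$, and write $u=u_\lam$.

\smallskip
\emph{Step 2: there is $t_1\le(1+4\theta)I(\lam)$ such that $|\{u(t_1)<w^*\}|\to0$, as $\eps\to0$ through values with $t_1<T(\tilde\lam)$.} For fixed $\mu<\lam^*$, convexity gives $(\partial_t+L_\mu)(w_\mu-u)\le-\eps f$. For $t_1=t_0+\tau+1$ and $R=(w^*-u(t_0))_+$ we deduce that
\begin{equation}\label{lin}
w_\mu-u(t_1)+\eps\int_0^{\tau+1}e^{-sL_\mu}f\,ds\le e^{-(\tau+1)L_\mu}R .
\end{equation}

If $\sigma^*>0$, take $t_0=0$ and $\tau=(1+\theta)|\log\eps|/\sigma^*$. The integral in (\ref{lin}) is at least $G_1f\ge cd$, and the right side has $L^2$ norm $O(\eps^{1+\theta})$.

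If $\sigma^*=0$, take $t_0=I(\lam)/(1-\theta)$ and $\tau=\theta I(\lam)$. By Lemma \ref{lem:track}, the right side of (\ref{lin}) has norm $o(\eps\tau)$. For $\mu$ close enough to $\lam^*$, the function $y=\int_0^\tau e^{-sL_\mu}f\,ds\ge0$ satisfies $\|y\|\le C\tau$ and $\ip y{\phi^*}\ge c\tau$, with constants independent of $\eps$. Since $\|(\phi^*-Md)_+\|\to0$ as $M\to\infty$, it follows that $\ip yd\ge c\tau$. The integral in (\ref{lin}) is therefore at least $e^\Delta y\ge c\tau d$.

In both cases, letting $\mu\to\lam^*$ in (\ref{lin}) shows that $\int_{\{u(t_1)<w^*\}}d^2\to0$. The bound on $t_1$ holds for small $\eps$ by (\ref{Ilog}).

\smallskip
\emph{Step 3: conclusion.} Suppose that $t_1<T(\tilde\lam)$, and let $v=w^*-u$. Then $v_t-\Delta v\le V^*v$, and the set $\{v>0\}$ shrinks as $t$ increases. By Step 2 and (\ref{small}), for small $\eps$,
$$\|v_+(t)\|\le Ce^{-\gamma(t-t_1)}\qquad\text{for }t_1\le t<T(\tilde\lam).$$
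On the other hand, (\ref{gap}) gives $u\le1-b$ at these times, where $b=(\theta\eps/\tilde\lam)^{1/3}$. As $w^*$ is singular, there is $\mu$ with $\max w_\mu=1-b/4$. Then $|\Delta w_\mu|\le Cb^{-2}$, so $|\nabla w_\mu|\le Cb^{-2}$. Hence $w^*\ge1-b/2$ on a ball of radius $cb^3$, and $\|v_+(t)\|\ge c_\theta\eps^{1/3+N/2}$. Comparing the two bounds, we find that for all small $\eps$
$$T(\tilde\lam)\le(1+4\theta)I(\lam)+N\gamma^{-1}|\log\eps| .$$
Under (C1), $\gamma$ is arbitrary and $|\log\eps|=O(I(\lam))$. Under (C2), $|\log\eps|=o(I(\lam))$. Finally, $I(\lam)\le(1+\theta)I(\tilde\lam)$ by (\ref{I}). Thus $\limsup T/I\le(1+4\theta)(1+\theta)$, and we let $\theta\to0$.
\end{proof}

\section{Quenching behavior for singular extremal solutions}

In this section $\Omega$ is the unit ball and $r=|x|$. We prescribe the potential $V^*$ and recover the profile from it. Villegas \cite{V} used the same strategy to recover an autonomous nonlinearity. The next lemma is a version of the Brezis--V\'azquez criterion \cite{BV}.

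\begin{lem}\label{lem:BV}
Let $0\le V\in L^1(\Omega)$ satisfy $\int V\psi^2\le\int|\nabla\psi|^2$ on $H^1_0$. Let $S\in1+H^1_0$ solve $\Delta S=\frac12VS$, with $0<S\le1$ off the origin and $S(x)\to0$ as $x\to0$. Suppose that $F=\frac12VS^3$ is H\"older continuous on $\bar\Omega$, and set $\Lambda=\max F$. Then for the profile $f=F/\Lambda$ we have $\lam^*=\Lambda$, $w^*=1-S$ and $V^*=V$.
\end{lem}

\begin{proof}
The function $w=1-S$ satisfies $-\Delta w=\Lambda fg(w)$ and $\Lambda fg'(w)=V$. For $\mu<\Lambda$, (\ref{iter}) applies to $W=\mu w/\Lambda$. Hence $\lam^*\ge\Lambda$, and $\tilde w=\lim_{\mu\nearrow\Lambda}w_\mu\le w$ is an $H^1_0$ solution of the same equation. For $v=w-\tilde w$ we get
$$\int|\nabla v|^2=\Lambda\int f\big(g(w)-g(\tilde w)\big)v\le\int Vv^2\le\int|\nabla v|^2 .$$
Strict convexity of $g$ forces $fv=0$ a.e., and then $v=0$. Since $\sup w=1$, we cannot have $\Lambda<\lam^*$.
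\end{proof}

\begin{thm}\label{thm:rates}
Let $N\ge8$ and $m\ge\frac23$ satisfy $c_m:=2m(m+N-2)<(N-2)^2/4$. Let $\gamma_-<\gamma_+$ be the roots of $\gamma(N-2-\gamma)=c_m$, and set $p=m+\gamma_-$ and $q=m+\gamma_+$. There is a radial profile, smooth and positive for $r>0$ and proportional to $r^{3m-2}$ for $r\le\frac12$, such that $w^*$ is singular and, for some $C>0$,
$$
T(\lam)\sim\begin{cases}
C\eps^{-(1-p/q)}&\text{if }q<2p,\\
C(\eps|\log\eps|)^{-1/2}&\text{if }q=2p,\\
C\eps^{-1/2}&\text{if }q>2p.
\end{cases}
$$
In the last case $w^*$ is a singular fold.
\end{thm}

For $m=\frac23$ the profile is smooth and positive on $\bar\Omega$. If $N=8$, then $p=\frac{10}3$ and $q=4$, which gives the exponent $\frac16$. If $N=9$, then $p=(25-\sqrt{73})/6$ and $q=(25+\sqrt{73})/6>2p$. As $m$ increases through its range with $N=9$, the ratio $p/q$ varies continuously and tends to $1$. So every exponent in $(0,\frac12]$ occurs.

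\begin{proof}
Let $V=c_mr^{-2}+s\chi$, where $\chi\ge0$ is a nonzero smooth radial function supported in $\{\frac12<r<1\}$. By Hardy's inequality, the form of $-\Delta-V$ plus a multiple of $\|\cdot\|^2$ is coercive on $H^1_0$. Its first eigenvalue is continuous in $s$, is positive at $s=0$, and tends to $-\infty$ as $s\to\infty$. Choose $s$ so that it is zero. The normalized positive eigenfunction $\phi^*$ is radial, and for $r\le\frac12$ it is a multiple of $r^{-\gamma_-}$.

Let $S$ be the radial solution of $\Delta S=\frac12VS$ that is a multiple of $r^m$ for $r\le\frac12$ and has $S(1)=1$. It is increasing. Lemma \ref{lem:BV} provides a profile of the stated form with $V^*=V$. Then (C1) holds and $\sigma^*=0$. By Lemma \ref{lem:ground}, (\ref{GS}) holds with this $\phi^*$. Near the origin, $B$ is a multiple of $\int_0r^{q-2p-1}dr$. So for $q>2p$ we have a fold, and Theorem \ref{thm:limit} applies.

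Let $q\le2p$. Parametrize the branch by $a=A\int_\mu^{\lam^*}d\nu/\sigma(\nu)$. By (\ref{tangent}) and Theorem \ref{thm:equiv},
\begin{equation}\label{param}
w^*-w_\mu=a\phi^*+o(a)\ \text{ in }L^2,\qquad\eta=o(a),\qquad T(\lam)\sim I(\lam)=\frac1A\int\frac{da}{\eps+\eta(a)} .
\end{equation}
It remains to find $\eta(a)$ for small $a$.

The radial function $Z=(\lam^*/\mu)^{1/3}(1-w_\mu)\ge S$ solves $\Delta Z=FZ^{-2}$. On $\partial\Omega$ it equals $1+\delta$, where $\delta\sim\eta/(3\lam^*)$. Put $y=Z/S-1$ and $n(y)=(1+y)^{-2}-1+2y\ge0$. Then $(\Delta+V)(Z-S)=\frac12VSn(y)$. Testing with $\phi^*$ gives
\begin{equation}\label{ident}
2\delta\int V\phi^*=\int VS\,n(y)\,\phi^* .
\end{equation}
For $r\le\frac12$ the equation for $Z$ is scale invariant. Thus $y=Y(\log(r/\rho))$ there, where $\rho$ is a fixed multiple of $Z(0)^{1/m}$ and tends to $0$. The function $Y$ does not depend on $\mu$, and solves
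$$
Y''+(p+q)Y'+pqY=\tfrac12c_mn(Y)\quad\text{on }\R,\qquad pq=\tfrac32c_m,
$$
with $Y\sim e^{-mt}$ and $Y'=O(e^{-mt})$ as $t\to-\infty$.

Since $(e^{qt}(Y'+pY))'\ge0$, the function $e^{pt}Y$ is positive and increasing. Since $n(Y)<3Y$ for $Y>0$, we also have $(e^{(p+q)t}Y')'<0$, so $Y$ is decreasing. Hence $(Y,Y')$ tends to the only equilibrium, the origin. This is a stable node with rates $p<q$, so $e^{pt}Y$ has a finite positive limit. On $\{\frac14<r<\frac12\}$ we obtain $Z-S\sim C\rho^pr^{-\gamma_-}$. As $Z-S=w^*-w_\mu+O(\eta)$, (\ref{param}) gives $a\sim C\rho^p$.

The region $r>\frac12$ contributes $O(a^2)$ to the right side of (\ref{ident}). Therefore
$$
\delta=C\rho^q\int_{-\infty}^{\log(1/(2\rho))}e^{qt}n(Y(t))\,dt+O(\rho^{2p}),\qquad\text{where } n(Y(t))\sim C'e^{-2pt}\ \text{ as }t\to\infty.
$$
Thus $\eta\sim Ca^{q/p}$ if $q<2p$, and $\eta\sim Ca^2|\log a|$ if $q=2p$. Substituting in (\ref{param}) completes the proof.
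\end{proof}

We finally show that Theorem \ref{thm:equiv} needs a hypothesis. In the example, tiny and almost unstable regions accumulate at the singular point. They make $\sigma$ small, but they have too little capacity to delay quenching.

\begin{thm}\label{thm:counter}
Let $N\ge200$. There are a Lipschitz profile on the unit ball and a sequence $\lam_k\searrow\lam^*$ such that
$$
T(\lam_k)\le|\log(\lam_k-\lam^*)|^2,\qquad I(\lam_k)\ge c\,(\lam_k-\lam^*)^{-1/28}.
$$
\end{thm}

\begin{proof}
\emph{Step 1: the potential.} Take $R_1$ small, depending on $N$, and let $R_k=\exp(-R_{k-1}^{-16})$. Set $x_k=R_ke_1$ and $D_k=B(x_k,R_k/2)$. Let $U$ be a smooth radial superharmonic function on $\R^N$ that equals $|x|^{2-N}$ for $|x|\ge1$. Define
$$U_k(x)=U\big((x-x_k)/R_k^2\big),\qquad W_k=-\Delta U_k/U_k.$$
Then $0\le W_k\le CR_k^{-4}$, and $W_k$ is supported in $\bar B(x_k,R_k^2)$, where $U_k\ge1$. Moreover,
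\begin{equation}\label{tail}
U_k\le(2R_k)^{N-2}\quad\text{outside }D_k .
\end{equation}
Let $0\le\chi\le1$ be radial and smooth for $r>0$, with $|\nabla\chi|\le C/r$. We require that $\chi=0$ on each annulus $R_k/2\le r\le2R_k$, and that $\chi=1$ outside the annuli $R_k/4<r<4R_k$. Put $P=8(N+2)\chi r^{-2}$ and, for $2\le k\le\infty$,
$$
V^k=P+\sum_{j<k}(1-R_j^5)W_j,\qquad H^k=r^{-9}+\sum_{j<k}R_j^{-15}U_j .
$$
We claim that
\begin{equation}\label{super}
(-\Delta-V^k)H^k\ge r^{-11}\quad\text{in }\Omega\setminus\{0\}.
\end{equation}
First, $(-\Delta-P)r^{-9}\ge(N-115)r^{-11}\ge2r^{-11}$. Next, $P$ vanishes on every $D_j$, so (\ref{tail}) gives $P\sum_jR_j^{-15}U_j\le r^{-2}$. Finally,
$$\big(-\Delta-(1-R_j^5)W_j\big)(R_j^{-15}U_j)=R_j^{-10}W_jU_j\ge W_j(r^{-9}+1),$$
and on the support of $W_j$ the other terms of $H^k$ add up to at most $r^{-9}+1$. This proves (\ref{super}).

Write $V=V^\infty$ and $H=H^\infty$. By (\ref{super}) and Picone's inequality, $\int V\psi^2\le\int|\nabla\psi|^2$ on $C_c^\infty(\Omega\setminus\{0\})$, and hence on $H^1_0$.

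\smallskip
\emph{Step 2: the profile.} Let $S$ minimize $\int(|\nabla S|^2+\frac12VS^2)$ on $1+H_0^1$, and let $S_0$ be the minimizer with $P$ in place of $V$. Then $0<S\le S_0\le1$ off the origin. The function $S_0$ is radial, and $y=rS_0'/S_0\ge0$ solves
$$ry'=4(N+2)\chi-y(y+N-2).$$
Where $\chi=1$, this equation drives $y$ towards $4$. So $y\ge\frac72$ outside the intervals $[R_k/4,CR_k]$. Only $o(|\log r|)$ of these intervals meet $[r,1]$, and hence $S\le S_0\le Cr^3$.

We have $V\le Cr^{-4}$ and $|\nabla V|\le Cr^{-6}$. In particular $|\Delta S|\le C/r$, and local gradient estimates give $|\nabla S|\le C$. It follows that $F=\frac12VS^3$ is Lipschitz. We take the profile given by Lemma \ref{lem:BV}, and set $\eps_k=R_k^{28}$ and $\lam_k=\lam^*+2\eps_k$.

\smallskip
\emph{Step 3: the lower bound for $I$.} Let $z=1-w_\mu$. Direct computation gives $L_\mu(z^{-2})\le0$ and $L_\mu(z+3\mu\dot w_\mu)=0$, and both functions equal $1$ on $\partial\Omega$. On the other hand $L_\mu H\ge0$, $H\ge1$, and $H\to\infty$ at the origin. By the maximum principle, $z^{-2}\le H$ and $3\mu\dot w_\mu\le H$ for all $\mu<\lam^*$. In particular $S^{-2}\le H$.

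Now let $\mu=\lam^*-\eps_k$. On $D_k$ we have $H\le CR_k^{-15}$, so
$$0\le z/S-1\le C\eps_kH^{3/2}\le CR_k^5,\qquad V_\mu=\frac\mu{\lam^*}\Big(\frac Sz\Big)^3V\ge(1-CR_k^5)W_k .$$
The function $\psi=(U_k-(2R_k)^{N-2})_+$ vanishes outside $D_k$, and
$$\int|\nabla\psi|^2=\int W_kU_k\psi\le(1+CR_k^{N-2})\int W_k\psi^2 .$$
Hence $Q_\mu(\psi)\le CR_k^5\int W_k\psi^2\le CR_k\|\psi\|^2$. So $\sigma\le CR_k$ on $[\lam^*-\eps_k,\lam^*)$, and $I(\lam_k)\ge c/R_k=c\,\eps_k^{-1/28}$.

\smallskip
\emph{Step 4: the upper bound for $T$.} Let $u$ be the solution at voltage $\lam^*+\eps_k$. Since $v=w^*-u\le1$, convexity gives
$$(\partial_t-\Delta-V^k)v\le\sum_{j\ge k}W_j-\eps_kf .$$
Put $M=R_{k-1}^{-16}=|\log R_k|$. For large $k$ we have $V^k+H^k\le Mr^{-11}$. By (\ref{tail}), $\sum_{j\ge k}U_j\le CR_k^{N-2}$ wherever $V^k\ne0$. Using (\ref{super}), and comparing outside a small ball around the origin, we obtain
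$$
v(t)\le\sum_{j\ge k}U_j+\big(CMR_k^{N-2}+e^{-t/M}\big)H^k-\eps_kG_tf .
$$
Suppose that $T(\lam_k)>t:=65M^2$. At the point $x=-R_k^4e_1$ we have $H^k\le2R_k^{-36}$ and $G_tf\ge c$. Thus, for large $k$,
$$v(x,t)\le CMR_k^{N-38}+2R_k^{29}-cR_k^{28}<0 .$$
Hence $1-u(x,t)<S(x)\le CR_k^{12}$. But (\ref{gap}) gives $1-u(x,t)\ge cR_k^{28/3}$, a contradiction for large $k$. Therefore $T(\lam_k)\le65|\log R_k|^2\le|\log(2\eps_k)|^2$ for all large $k$.
\end{proof}

\end{document}
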